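# The covariant propinquity without the Lipschitz condition: coincidence, completeness, and sharp estimates for quantum tori

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

### 1.1 What was known

The main theorem of Latrémolière's paper [L1, Theorem 3.23] says that the covariant propinquity $\Lambda$ vanishes between two *Lipschitz* dynamical systems exactly when they are isomorphic. The paper also proves, without a rate, that fuzzy tori converge to quantum tori for $\Lambda$ [L1, Theorem 4.7].

The strongest related results I know are the following.

- [L2], building on [L3], gives sufficient conditions for a $\Lambda$-Cauchy sequence to converge. They include uniform bounds on the Lipschitz constants of the actions, and they give completeness of certain subclasses.
- [L4] extends the construction to spectral triples. Convergence of quantum or fuzzy tori is known for several distances [R2, L6, JRZ, L4]. These results do not determine the order of the distance.
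- Hölder estimates with exponent $1/2$ are known for the generating unitaries of quantum tori [HR, Ga, GPSS]. They do not estimate the propinquity.

This paper removes the Lipschitz hypothesis from the main theorem, gives necessary and sufficient convergence and compactness criteria, and constructs a complete metric for the resulting topology. It also makes the main theorem quantitative on the whole family of fuzzy and quantum tori. I had no access to the literature, so the references and novelty claims rest on my recollection.

### 1.2 Definitions

Fix a permissible function $F$. A *space* $(A,L)$ is an $F$-quasi-Leibniz quantum compact metric space [L1, Definition 1.1]. Its state space $S(A)$ is compact for the Monge–Kantorovich metric $\mathrm{mk}$.

A *tunnel* from $A$ to $B$ is a space $(D,L_D)$ with \*-epimorphisms $\pi_A,\pi_B$ for which $L_A,L_B$ are the quotient seminorms. We regard $S(A)$ and $S(B)$ as isometrically embedded in $S(D)$. The tunnel has *extent* at most $\varepsilon$ if both are $\varepsilon$-dense. In that case, evaluating at states gives
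$$\|z\|\le\|\pi_Az\|+\varepsilon L_D(z)\qquad(z=z^*\in D),\tag{1}$$
and likewise for $B$. The dual propinquity $\Lambda^*$ is the infimum of the extents. It is complete when $F$ is continuous [L5].

A *proper monoid* has a continuous multiplication and a left-invariant metric $\delta$ with compact closed balls. Write $G[R]$ for the closed $R$-ball about the identity $e$.

A *system* $\mathbb A=(A,L,G,\delta,\alpha)$ is a space with an action of a proper monoid by unital positive maps. It is *continuous* if the action is strongly continuous. It is *Lipschitz* if, in addition, the best constant in $L\circ\alpha^g\le K L$ is finite and locally bounded in $g$. An *isomorphism* is an equivariant full quantum isometry, as in [L1].

An *$\varepsilon$-link* from $\mathbb A$ to $\mathbb B=(B,L_B,H,\delta,\beta)$ is a tunnel of extent at most $\varepsilon$, together with identity-preserving maps $\varsigma:G[1/\varepsilon]\to H$ and $\varkappa:H[1/\varepsilon]\to G$. These must satisfy the following two conditions, and the same conditions with the systems exchanged.

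- **(M)** $|\delta(\varsigma(g)\varsigma(g'),h)-\delta(gg',\varkappa(h))|\le\varepsilon$ for all $g,g'\in G[1/\varepsilon]$ and $h\in H[1/\varepsilon]$.
- **(R)** Every $\varphi\in S(A)$ has a *partner* $\psi\in S(B)$ with $\mathrm{mk}_D(\varphi\alpha^g,\psi\beta^{\varsigma(g)})\le\varepsilon$ for all $g\in G[1/\varepsilon]$.

Set
$$\Lambda(\mathbb A,\mathbb B)=\min\{\sqrt2/2,\ \inf\{\varepsilon:\text{an $\varepsilon$-link exists}\}\}.$$
For Lipschitz systems this is exactly the covariant propinquity of [L1].

We use the following consequence of (M), from [L1, Lemma 2.10].

**(Q)** If $2R+\varepsilon\le1/\varepsilon$, then $\varsigma$ changes distances on $G[2R]$ by at most $2\varepsilon$. For $g,g'\in G[R]$,
$$\varsigma(g)\in H[R+\varepsilon],\qquad\delta(\varkappa\varsigma(g),g)\le\varepsilon,\qquad\delta(\varsigma(g)\varsigma(g'),\varsigma(gg'))\le2\varepsilon.$$

### 1.3 The general theorems

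**Theorem A.** $\Lambda$ is a pseudometric on all systems. If at least one of $\mathbb A,\mathbb B$ is continuous, then $\Lambda(\mathbb A,\mathbb B)=0$ if and only if they are isomorphic. This can fail if neither is continuous.

Let $\mathcal S$ be the resulting metric space of isomorphism classes of continuous systems. Define
$$w_{\mathbb A}(R,t)=\sup\max\{\mathrm{mk}(\varphi\alpha^g,\varphi'\alpha^{g'}),\ \delta(gx,g'x)\},$$
where $g,g',x\in G[R]$, $\delta(g,g')\le t$ and $\mathrm{mk}(\varphi,\varphi')\le t$. A family of systems is *equicontinuous* if, for each $R$, $w_{\mathbb A}(R,t)\to0$ as $t\to0$, uniformly over the family.

For integers $R,j\ge1$, put
$$W_{R,j}(\mathbb A)=\int_1^2\min\{1,w_{\mathbb A}(R+s,s/j)\}\,ds,$$
$$\widehat\Lambda(\mathbb A,\mathbb B)=\Lambda(\mathbb A,\mathbb B)+\sum_{R\ge1}2^{-R}\sup_j|W_{R,j}(\mathbb A)-W_{R,j}(\mathbb B)|.$$

**Theorem B.** Let $F$ be continuous.

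1. A family in $\mathcal S$ is relatively compact if and only if:
   - (a) its spaces are totally bounded for $\Lambda^*$;
   - (b) for each $R$, its balls $G[R]$ are uniformly totally bounded;
   - (c) it is equicontinuous.
2. A $\Lambda$-Cauchy sequence converges in $\mathcal S$ if and only if it is equicontinuous.
3. $\widehat\Lambda$ is a **complete** metric on $\mathcal S$ with the same topology as $\Lambda$.
4. $\Lambda$ itself is not complete on $\mathcal S$. On the subclass of Lipschitz systems, no complete metric induces the topology of $\Lambda$.

So completeness requires both the larger class and the modified metric.

### 1.4 The quantitative theorem

Write $\mathbb T=\mathbb R/\mathbb Z$ and $\chi(t)=\exp(2\pi it)$. For $t\in\mathbb T$, let $|t|$ be its distance to $0$. Put $C_n=\frac1n\mathbb Z/\mathbb Z$ and $C_\infty=\mathbb T$. For $k\in\{1,2,\dots,\infty\}^d$, put $G_k=\prod_jC_{k_j}$.

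Let $\theta$ be an alternating matrix with $\theta_{ij}\in C_{k_i}\cap C_{k_j}$. Let $A_{k,\theta}$ be the universal C\*-algebra on unitaries $u_1,\dots,u_d$ with
$$u_iu_j=\chi(\theta_{ij})u_ju_i,\qquad u_j^{k_j}=1\ \text{ if }k_j<\infty.$$
These include all the tori of [L1], whose matrix $\vartheta$ corresponds to $\theta=-2\vartheta$.

The group $G_k$ acts by $\alpha^x(u_j)=\chi(x_j)u_j$. Each spectral subspace is spanned by a monomial $u^m=u_1^{m_1}\cdots u_d^{m_d}$, and averaging over $G_k$ gives a faithful state $\tau$.

For a continuous length function $\ell$ on $\mathbb T^d$, the seminorm
$$L(a)=\sup_{0\ne x\in G_k}\|\alpha^xa-a\|/\ell(x)$$
makes $A_{k,\theta}$ a Leibniz space [R1]. Call the resulting system $\mathbb A_{k,\theta}$. As in [L1, §4], distances between these systems are computed with Leibniz tunnels.

Call $\ell$ *flat* if it is the quotient of a norm on $\mathbb R^d$. An example is $\ell_1(x)=\sum_j|x_j|$. Put
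$$\Gamma_\ell=\{P\in GL_d(\mathbb Z):\ell\circ P=\ell\},\qquad\omega(r)=\max\{\ell(te_j):-r\le t\le r,\ 1\le j\le d\}.$$

Suppose $P\in\Gamma_\ell$, and either $P$ is a signed permutation or $k=\infty:=(\infty,\dots,\infty)$. Define $P(k,\theta)=(Pk,P\theta P^T)$, where $G_{Pk}=PG_k$. Using the generators $u^{P^Te_i}$ shows that $\mathbb A_{P(k,\theta)}\cong\mathbb A_{k,\theta}$.

Finally, with $1/\infty=0$, put
$$\Delta\big((k,\theta),(k',\eta)\big)=\sum_{j:\,k_j\ne k'_j}\Big(\frac1{k_j}+\frac1{k'_j}\Big)+\sum_{i<j}|\theta_{ij}-\eta_{ij}|^{1/2}.$$

**Theorem C.** The constants $c,C>0$ below depend only on $d$ and $\ell$.

1. If $\ell=\ell_1$, then for all parameters $p=(k,\theta)$ and $q=(k',\eta)$,
$$c\min_P\Delta(p,Pq)\ \le\ \Lambda(\mathbb A_p,\mathbb A_q)\ \le\ 20\min_P\Delta(p,Pq),$$
where $P$ ranges over signed permutations.
2. Let $\ell$ be flat. Put $\mu=\max_j1/k_j$ and $\rho=\min_{P\in\Gamma_\ell}\max_{i,j}|(\theta-P\eta P^T)_{ij}|$. Then
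$$c(\rho^{1/2}+\mu)\le\Lambda(\mathbb A_{k,\theta},\mathbb A_{\infty,\eta})\le C(\rho^{1/2}+\mu^{1/2}).$$
3. For every continuous length function, with the same $\mu$,
$$\Lambda(\mathbb A_{k,\theta},\mathbb A_{\infty,\eta})\le12\sum_{i<j}\omega\big(|\theta_{ij}-\eta_{ij}|^{1/2}\big)+C\,\omega\big(\omega(\mu)^{1/3}\big).$$

Part 3 gives [L1, Theorem 4.7] with an explicit rate. Parts 1 and 2 have the following immediate consequences.

- For every flat length, $\Lambda\asymp\rho^{1/2}$ on quantum $d$-tori. They therefore form a space of Hausdorff dimension $d(d-1)$.
- For every flat length, the clock-and-shift algebras $M_n$, given by $k=(n,n)$ and $\theta_{12}=1/n$, converge to $C(\mathbb T^2)$ at the exact order $n^{-1/2}$.
- For $\ell_1$, along the continued-fraction convergents $\theta_{12}=m/n$ of an irrational $\eta_{12}$, the algebras $M_n$ converge to $A_{\infty,\eta}$ at the exact order $1/n$.

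For flat lengths other than $\ell_1$, I do not determine the exact order when $\rho$ is much smaller than $\mu$.

## 2. Proof of Theorem A

**Pseudometric.** Symmetry is clear, and an isomorphism gives an $\varepsilon$-link for every $\varepsilon$.

For the triangle inequality, take an $\varepsilon_1$-link from $\mathbb A$ to $\mathbb B$ and an $\varepsilon_2$-link from $\mathbb B$ to a third system, with $\varepsilon_i<\sqrt2/2$. For $t>0$, give $D_1\oplus D_2$ the seminorm
$$\max\{L_{D_1}(z_1),\ L_{D_2}(z_2),\ t^{-1}\|\pi_Bz_1-\pi_Bz_2\|\}.$$
This is a tunnel of extent at most $\varepsilon_1+\varepsilon_2+t$ [L1, Theorem 3.14]. By [L1, Lemma 2.11], the composed monoid maps are defined on the balls of radius $1/(\varepsilon_1+\varepsilon_2)$ and satisfy (M) with $\varepsilon_1+\varepsilon_2$. Neither fact involves the actions.

The two copies of a state of $B$ are at distance at most $t$. So a partner of a partner satisfies (R) with $\varepsilon_1+\varepsilon_2+t$. Now let $t\to0$.

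**Coincidence.** Suppose $\mathbb B$ is continuous and there are $\varepsilon_n$-links with $\varepsilon_n\to0$. All limits below are along a fixed free ultrafilter. Steps 1 and 2 are Latrémolière's arguments [L1, L5] and do not use the actions.

*Step 1: the monoids.* By properness and (Q), the pointwise limits $\varsigma=\lim\varsigma_n$ and $\varkappa=\lim\varkappa_n$ exist and are isometric homomorphisms. Condition (M) gives $\delta(\varsigma g,h)=\delta(g,\varkappa h)$, so they are mutually inverse.

*Step 2: the spaces.* For $a\in\operatorname{dom}L_A$, choose self-adjoint lifts $z_n\in D_n$ with $L_{D_n}(z_n)$ bounded. By (1), the elements $\pi_Bz_n$ are bounded in norm as well as in $L_B$, so they lie in a compact set. Put $\Theta(a)=\lim\pi_Bz_n$.

By (1), this is independent of the lifts. Thus $\Theta$ is linear, unital and contractive. The quasi-Leibniz inequality shows that Jordan and Lie products of such lifts are again such lifts, so $\Theta$ preserves both products. Choosing $L_{D_n}(z_n)\to L_A(a)$ and using lower semicontinuity gives $L_B(\Theta a)\le L_A(a)$.

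If $z'_n$ are lifts of $\Theta a$ with bounded seminorm, then (1) for $B$ gives $\lim\|z_n-z_n'\|=0$. So the symmetric construction inverts $\Theta$, and $\Theta$ extends to a full quantum isometry.

*Step 3: equivariance.* The proof in [L1] lifts $\alpha^g(a)$, which requires the Lipschitz hypothesis. We lift only $a$.

Fix $\varphi\in S(A)$, choose partners $\psi_n$, and let $\psi$ be their weak\* limit. For fixed $g$ and large $n$, (R) gives
$$|\varphi(\alpha^ga)-\psi_n(\beta^{\varsigma_n(g)}\pi_Bz_n)|\le\varepsilon_nL_{D_n}(z_n).$$
Since $\beta$ is a strongly continuous action by contractions, $\beta^{\varsigma_n(g)}\pi_Bz_n\to\beta^{\varsigma(g)}\Theta a$ in norm. Hence
$$\varphi(\alpha^ga)=\psi(\beta^{\varsigma(g)}\Theta a).$$
By density this holds for all $a\in A$. Taking $g=e$ gives $\psi=\varphi\Theta^{-1}$. Since $\varphi$ was arbitrary, $\Theta\alpha^g=\beta^{\varsigma(g)}\Theta$.

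**Sharpness.** Let $p_1:\mathbb R\to\mathbb Q$ be a nonzero $\mathbb Q$-linear map, and let $p_2=p_1+\mathrm{id}$. Both are discontinuous and additive, so both have dense graphs in $\mathbb R^2$. Let $g\in\mathbb R$ act on $C(\mathbb T)$ by rotation through $p_1(g)$ in the first system, and through $p_2(g)$ in the second.

Choose $\varsigma$ with $\varsigma(0)=0$, $|\varsigma(g)-g|\le\varepsilon/3$ and $|p_2(\varsigma g)-p_1(g)|\le\varepsilon$. Choose $\varkappa$ symmetrically. With the identity tunnel this is an $\varepsilon$-link, so the distance is zero. The systems are not isomorphic, because only the first action has countable image. ∎

## 3. Proof of Theorem B

Since $S(A)$ is compact, strong continuity is equivalent to joint continuity of $(\varphi,g)\mapsto\varphi\alpha^g$. Thus every continuous system satisfies $w_{\mathbb A}(R,t)\to0$ as $t\to0$.

If there is an $\varepsilon$-link and $2R+\varepsilon\le1/\varepsilon$, then
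$$w_{\mathbb A}(R,t)\le w_{\mathbb B}(R+\varepsilon,t+2\varepsilon)+6\varepsilon.\tag{2}$$
Indeed, replace $\varphi,\varphi'$ by partners and $g,g',x$ by their images under $\varsigma$. The input distances grow by at most $2\varepsilon$. The first quantity in the definition of $w$ changes by at most $2\varepsilon$, by (R). The second changes by at most $6\varepsilon$, by (Q).

### Part 1: necessity

Every $\Lambda$-totally bounded family satisfies (a) and (b). For (a), every link contains a tunnel. For (b), (Q) shows that $\varsigma$ maps a $3\varepsilon$-separated subset of $G[R]$ injectively onto an $\varepsilon$-separated subset of $H[R+\varepsilon]$. Apply this with $\mathbb B$ ranging over a finite net of the family.

If a relatively compact family failed (c), it would contain a sequence $\mathbb A_n\to\mathbb B\in\mathcal S$ with $w_{\mathbb A_n}(R,t_n)$ bounded away from zero for some $R$ and some $t_n\to0$. This contradicts (2).

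### Part 1: sufficiency

We use an Arzelà–Ascoli argument on varying spaces, in the tradition of Gromov and of [L2, L3]. Take a sequence $\mathbb A_n$ in the family. We pass to subsequences freely.

By (a) and completeness of $\Lambda^*$, there are tunnels $D_n$ from $A_n$ to a space $A$, with extents tending to zero. Choose maps $p_n:S(A)\to S(A_n)$ and $q_n:S(A_n)\to S(A)$ that move points in $S(D_n)$ by at most the extent.

By (b) and Gromov's pointed compactness theorem [BBI, §8.1], there are a proper pointed metric space $(G,\delta,e)$ and pointed maps $\varsigma_n:G_n\to G$ and $\varkappa_n:G\to G_n$ with the following property. On balls of any fixed radius, their distortions and the displacements of both composites tend uniformly to zero.

Define
$$m_n(g,h)=\varsigma_n(\varkappa_n(g)\varkappa_n(h)),\qquad T_n(\varphi,g)=q_n\big(p_n(\varphi)\alpha_n^{\varkappa_n(g)}\big).$$
Restrict the monoid variables to $G[R]$. For large $n$, these maps then take values in fixed compact sets. Changing each argument by at most $t$ changes the value by at most
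$$\sup_iw_{\mathbb A_i}(R+1,t+o(1))+t+o(1).$$
Here left invariance handles the second argument of $m_n$. By (c) and the diagonal argument, we may assume that $m_n\to m$ and $T_n\to T$ uniformly on compact sets, with $m$ and $T$ continuous.

Write $g_n\rightsquigarrow g$ if $\delta_n(g_n,\varkappa_ng)\to0$. Write $\varphi_n\rightsquigarrow\varphi$ if $\mathrm{mk}_{D_n}(\varphi_n,\varphi)\to0$. Such limits are unique, every point is such a limit, and bounded sequences have convergent subsequences. Distances and convex combinations of states pass to the limit.

If $g_n\rightsquigarrow g$, $h_n\rightsquigarrow h$ and $\varphi_n\rightsquigarrow\varphi$ along any subsequence, then (c) gives
$$g_nh_n\rightsquigarrow m(g,h),\qquad\varphi_n\alpha_n^{g_n}\rightsquigarrow T(\varphi,g).\tag{3}$$
Hence $gh:=m(g,h)$ is associative with identity $e$, and $\delta$ is left invariant. Likewise $T(\cdot,g)$ is affine, $T(\varphi,e)=\varphi$, and $T(\varphi,gh)=T(T(\varphi,g),h)$.

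By Kadison's representation theorem, the self-adjoint part of $A$ is the space of continuous real affine functions on $S(A)$. So $T(\varphi,g)=\varphi\alpha^g$ for an action $\alpha$ by unital positive maps. Since $T$ is continuous, this defines $\mathbb A\in\mathcal S$.

Fix $\varepsilon>0$. We claim that $(D_n,\varsigma_n,\varkappa_n)$ is an $\varepsilon$-link for large $n$, with partners given by $p_n$ and $q_n$. Otherwise (M), (R) or one of their mirror images fails along a subsequence. By compactness, we may assume that all points involved converge, either in the ordinary sense or in the sense $\rightsquigarrow$.

The maps $\varsigma_n,\varkappa_n,p_n,q_n$ preserve these limits. By (3) and continuity of $m$ and $T$, the two distances in (M) have the same limit, and so do the two states in (R). The same holds for the mirror images. This is a contradiction, so $\mathbb A_n\to\mathbb A$.

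### Part 2

A Cauchy sequence is totally bounded, so it satisfies (a) and (b). It converges exactly when it is relatively compact. Apply part 1.

### Part 3

Fix $R,j$ and put $f_{\mathbb A}(s)=\min\{1,w_{\mathbb A}(R+s,s/j)\}$. If there is an $\varepsilon$-link with $\varepsilon$ small enough, then (2) gives
$$f_{\mathbb A}(s)\le f_{\mathbb B}(s+2j\varepsilon)+6\varepsilon\qquad(1\le s\le2).$$
Integrating and using symmetry, $|W_{R,j}(\mathbb A)-W_{R,j}(\mathbb B)|\le(2j+6)\varepsilon$. So $W_{R,j}$ is $\Lambda$-continuous.

For every $\mathbb A\in\mathcal S$, the sequence $(W_{R,j}(\mathbb A))_j$ decreases to zero. Coordinatewise convergence of such sequences to another such sequence is uniform, because one small coordinate controls the whole tail. Hence $\Lambda$ and $\widehat\Lambda$ have the same convergent sequences.

Let $(\mathbb A_n)$ be $\widehat\Lambda$-Cauchy. For each $R$, the sequences $(W_{R,j}(\mathbb A_n))_j$ are Cauchy in $c_0$. Therefore $\sup_nW_{R,j}(\mathbb A_n)\to0$ as $j\to\infty$. Since $W_{R,j}\ge\min\{1,w(R,1/j)\}$, the sequence $(\mathbb A_n)$ is equicontinuous. It converges by part 2.

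### Part 4

For continuous $f:[0,1]\to[0,1]$, let $\mathbb B_f$ be $C[0,1]$ with its Lipschitz seminorm and the action $\alpha^n(a)=a\circ f^n$ of $\mathbb N=\{0,1,\dots\}$. Identity tunnels and identity monoid maps show that $f\mapsto\mathbb B_f$ is continuous for the uniform norm.

For these tunnels, (R) and its mirror image say that the orbit sets
$$\{(\varphi\alpha^n)_{0\le n\le N}:\varphi\in S(C[0,1])\},\qquad N=\lfloor1/\varepsilon\rfloor,$$
are within Hausdorff distance $\varepsilon$ for the maximum metric. The nonempty closed subsets of a compact metric space are totally bounded for the Hausdorff distance. So the family $\{\mathbb B_f\}$ is totally bounded. Testing on point masses shows that it is not equicontinuous. By part 1, $\Lambda$ is incomplete.

Now let $X$ be the closure, within the Lipschitz systems, of $\{\mathbb B_f:f\text{ Lipschitz}\}$. By Steps 1 and 2 of §2, every member of $X$ has space $C[0,1]$ and monoid $\mathbb N$, up to isomorphism. Thus $X=\bigcup_{K=1}^\infty X_K$, where $X_K$ is defined by $L\circ\alpha^1\le KL$.

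On $X_K$ we have $w(R,t)\le K^Rt$ for $t<1$. By part 1, the closure of $X_K$ in $\mathcal S$ is compact, hence equicontinuous.

Every nonempty open subset of $X$ contains $\mathbb B_g$ for all Lipschitz $g$ sufficiently uniformly close to some Lipschitz $f$. These systems are not equicontinuous. So each $X_K$ is nowhere dense in $X$. By Baire's theorem, the closed subset $X$ is not completely metrizable, and hence neither is the Lipschitz class. ∎

## 4. Upper bounds in Theorem C

From now on, constants $c,C$ depend only on $d$ and $\ell$, and may change from line to line.

### 4.1 Links from completely positive maps

The seminorm below is of the bimodule type used by Rieffel [R3] and in Latrémolière's bridges.

**Lemma 1.** Let $\mathbb A,\mathbb B$ be torus systems with groups $G\supseteq H$, where $H$ is $\varepsilon$-dense in $G$. Let $\Phi:A\to B$ be unital, completely positive and $H$-equivariant. Assume the following, for self-adjoint $a$ and $b$.

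- (i) If $L(a)\le1$, then $\|\Phi(a^2)-\Phi(a)^2\|^{1/2}\le\varepsilon$.
- (ii) If $L(b)\le1$, there is $a$ with $L(a)\le1$ and $\|\Phi a-b\|\le\varepsilon$.
- (iii) Every state of $A$ is within $\varepsilon$ of $\psi\Phi$ for some $\psi\in S(B)$.

Then $\Lambda(\mathbb A,\mathbb B)\le4\varepsilon$.

*Proof.* Represent $B$ faithfully. By Stinespring's theorem, $\Phi=V^*\Pi(\cdot)V$ with $V$ an isometry and $\Pi$ a unital representation. On $D=A\oplus B$, put $N(a,b)=\|\Pi(a)V-Vb\|$. The identity
$$\Pi(aa')V-Vbb'=\Pi(a)(\Pi(a')V-Vb')+(\Pi(a)V-Vb)b'$$
shows that $N$ is Leibniz. For self-adjoint $a$,
$$\|\Phi a-b\|\le N(a,b),\qquad N(a,\Phi a)=\|(1-VV^*)\Pi(a)V\|=\|\Phi(a^2)-\Phi(a)^2\|^{1/2}.\tag{4}$$

Put $L_D(a,b)=\max\{L(a),L(b),N(a,b)/(2\varepsilon)\}$. It is densely defined, lower semicontinuous and Leibniz, and it vanishes exactly on scalars. By (4), its unit ball is totally bounded modulo scalars. By Rieffel's criterion [R1], its metric therefore induces the weak\* topology.

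Equivariance gives $L(\Phi a)\le L(a)$. Together with (i) and (ii), this shows that both quotient seminorms are the given ones.

By (4), $\mathrm{mk}_D(\psi,\psi\Phi)\le2\varepsilon$ for $\psi\in S(B)$. Every state of $D$ is a convex combination of states of $A$ and $B$. So (iii) bounds the extent by $3\varepsilon$.

Let $\varkappa$ be the inclusion and $\varsigma:G\to H$ a nearest-point map. They satisfy (M) with $2\varepsilon$. By equivariance, $\psi\Phi$ is a partner of $\psi$ with error $2\varepsilon$.

Given $\varphi\in S(A)$, choose $\psi$ by (iii). The action preserves $L$, so consecutive distances in the list
$$\varphi\alpha^g,\qquad\varphi\alpha^{\varsigma g},\qquad\psi\Phi\alpha^{\varsigma g}=\psi\beta^{\varsigma g}\Phi,\qquad\psi\beta^{\varsigma g}$$
are at most $\varepsilon$, $\varepsilon$ and $2\varepsilon$. This gives (R) with $4\varepsilon$. ∎

### 4.2 Changing a commutation relation

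Tensoring with Weyl unitaries and compressing to the vacuum is an idea I recall from [GPSS], in the line of [HR, Ga]. Here we also need a variance estimate on the whole Lipschitz ball.

**Lemma 2.** Suppose $k_i=k_j=\infty$, and $\theta,\eta$ differ only in the entries $(i,j)$ and $(j,i)$. Then
$$\Lambda(\mathbb A_{k,\theta},\mathbb A_{k,\eta})\le12\,\omega(|\theta_{ij}-\eta_{ij}|^{1/2}).$$

*Proof.* Relabel so that $(i,j)=(1,2)$. Write $\theta_{12}-\eta_{12}=\sigma r^2$, with $\sigma=\pm1$ and $r=|\theta_{12}-\eta_{12}|^{1/2}>0$. On $L^2(\mathbb R)$ define
$$X\xi(s)=\chi(rs)\xi(s),\qquad Y\xi(s)=\xi(s-\sigma r),\qquad\gamma(s)=2^{1/4}e^{-\pi s^2}.$$
Then $XY=\chi(\sigma r^2)YX$.

Represent $B=A_{k,\eta}$, with generators $v_j$, faithfully on a Hilbert space $\mathcal K$. By universality, $A=A_{k,\theta}$ has a representation
$$\Pi(u_1)=X\otimes v_1,\qquad\Pi(u_2)=Y\otimes v_2,\qquad\Pi(u_j)=1\otimes v_j\quad(j>2).$$
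Let $V\zeta=\gamma\otimes\zeta$ and $\Phi=V^*\Pi(\cdot)V$. A Gaussian integral gives
$$\Phi(u^m)=\chi(\sigma r^2m_1m_2/2)\,e^{-\pi r^2(m_1^2+m_2^2)/2}\,v^m.$$
So $\Phi:A\to B$ is unital, completely positive and equivariant.

*Conditions (ii) and (iii).* Construct $\Psi:B\to A$ in the same way, with $-\sigma$ in place of $\sigma$. The phases cancel, and checking on monomials gives
$$\Psi\Phi(a)=\int_{\mathbb R^2}\alpha^{ry}(a)\,e^{-\pi(y_1^2+y_2^2)}\,dy,$$
where $\mathbb R^2$ acts through the first two coordinates. The same formula holds for $\Phi\Psi$.

Subadditivity gives $\ell(ry)\le(2+|y_1|+|y_2|)\omega(r)$. So both composites move an element with $L\le1$ by at most $(2+2/\pi)\omega(r)\le3\omega(r)$. Taking $a=\Psi b$ and $\psi=\varphi\Psi$ proves (ii) and (iii) with $\varepsilon=3\omega(r)$.

*Condition (i).* Let $Z=\frac d{ds}+2\pi s$. Then $Z\gamma=0$, and $Z^*Z$ has the simple eigenvalues $4\pi n$, $n\ge0$, on the Hermite basis. Hence
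$$\|(1-VV^*)\xi\|\le(4\pi)^{-1/2}\|(Z\otimes1)\xi\|$$
for $\xi$ in the algebraic tensor product of the Schwartz space with $\mathcal K$.

We have $[Z,X]=2\pi irX$ and $[Z,Y]=2\pi\sigma rY$. Put $\partial_ju^m=2\pi im_ju^m$. For every polynomial $a$ in the generators and their inverses,
$$[Z\otimes1,\Pi(a)]=r\,\Pi(\partial_1a-i\sigma\partial_2a).$$
Since $(Z\otimes1)V=0$, it follows that
$$\|(1-VV^*)\Pi(a)V\|\le\frac r{2\sqrt\pi}\big(\|\partial_1a\|+\|\partial_2a\|\big).\tag{5}$$

Let $a$ be a self-adjoint polynomial with $L(a)\le1$, and put $a'=r^{-2}\int_{[0,r]^2}\alpha^ya\,dy$. Then $\|a-a'\|\le2\omega(r)$. The fundamental theorem of calculus gives $\|\partial_ja'\|\le\omega(r)/r$ for $j=1,2$. Applying (5) to $a'$ yields
$$\|(1-VV^*)\Pi(a)V\|\le(2+\pi^{-1/2})\,\omega(r)\le3\omega(r).$$
Fejér means converge in norm and do not increase $L$, so this extends to all self-adjoint $a$ with $L(a)\le1$. By (4), condition (i) holds. Apply Lemma 1. ∎

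### 4.3 Changing the group

**Lemma 3.** Let $\tilde k$ be obtained from $k$ by replacing the entries indexed by a set $J$ with $\infty$.

1. If $\ell=\ell_1$, then $\Lambda(\mathbb A_{\tilde k,\theta},\mathbb A_{k,\theta})\le2\sum_{j\in J}1/k_j$.
2. If $\tilde k=\infty$, this distance is at most $C\omega(\omega(\mu)^{1/3})$ for every $\ell$, and at most $C\mu^{1/2}$ for flat $\ell$.

*Proof.* We may assume that $J$ is nonempty and that $k_j<\infty$ on $J$. Put $A=A_{\tilde k,\theta}$, $B=A_{k,\theta}$, $G=G_{\tilde k}$ and $H=G_k$. Let $\Phi:A\to B$ be the quotient homomorphism. Condition (i) of Lemma 1 is trivial.

The map $a\mapsto(x\mapsto\Phi(\alpha^xa))$ identifies $A$ with
$$\{f\in C(G,B):f(x+h)=\beta^hf(x)\text{ for all }x\in G,\ h\in H\}.$$
It is injective because integration over $G$ recovers the faithful state $\tau$. It is onto because each spectral subspace for translation is spanned by a function $\chi(m\cdot x)v^m$, the image of $u^m$. Under this identification, $\alpha$ is translation and $\Phi$ is evaluation at $0$.

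Pure states of $A$ extend to pure states of $C(G,B)$, so they have the form $f\mapsto\psi(f(x))$. For $h\in H$, such a state is within $\ell(x-h)$ of $\psi\beta^h\Phi$. By convexity and the Krein–Milman theorem, (iii) holds whenever $H$ is $\varepsilon$-dense.

It remains to check (ii). Given $L(b)\le1$, extend $h\mapsto\beta^hb$ from $H$ to $G$ by multi-affine interpolation in the coordinates of $J$. This gives a self-adjoint $f\in A$ with $\Phi f=b$.

*Part 1.* In a direction $j\in J$, the slopes of $f$ are convex combinations of elements $k_j(\beta^{h+e_j/k_j}b-\beta^hb)$, each of norm at most $1$. In any other coordinate direction, increments of $f$ are convex combinations of the corresponding increments of $h\mapsto\beta^hb$.

So $f$ is $1$-Lipschitz in each coordinate, which means $L(f)\le1$ for $\ell_1$. Apply Lemma 1 with $\varepsilon=\sum_{j\in J}1/(2k_j)$.

*Part 2.* Put $\nu=\omega(\mu)$, so that $H$ is $d\nu$-dense. Each $f(x)$ is a convex combination of values $\beta^hb$ with $\ell(x-h)\le d\nu$. Therefore
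$$\|\alpha^xf-f\|\le\ell(x)+2d\nu.\tag{6}$$

Let $M_r=r^{-d}\int_{[0,r]^d}\alpha^y\,dy$. If $L(M_rf)\le1+\lambda$, put
$$a=\tau(f)+\frac{M_rf-\tau(f)}{1+\lambda}.$$
Then $L(a)\le1$. Using (6) and the general bound $\|z-\tau(z)\|\le L(z)\max\ell$, we get
$$\|\Phi a-b\|\le\|a-f\|\le C(\omega(r)+\nu+\lambda).\tag{7}$$

*Flat lengths.* We use Begun's averaging argument [Be]. For a Euclidean unit vector $v$, slice the cube $[0,r]^d$ into segments $\{y+tv:t_-(y)\le t\le t_+(y)\}$, where $y$ ranges over its projection onto $v^\perp$. The derivative of $M_rf$ in direction $v$ is
$$r^{-d}\int\big(\alpha^{y+t_+(y)v}f-\alpha^{y+t_-(y)v}f\big)\,dy.$$
By (6), its norm is at most $\|v\|+C\nu/r$, where $\|\cdot\|$ is the norm defining $\ell$. Thus we can take $\lambda=C\nu/r$. Choose $r=\sqrt\nu$. Since $\nu\le C\mu$, (7) and Lemma 1 give the bound $C\mu^{1/2}$.

*General lengths.* First, $\ell\ge c\ell_1$. Indeed, let $t=\max_j|x_j|>0$ and $n=\lfloor1/(2t)\rfloor$. Some coordinate of $nx$ has size at least $1/4$. By compactness, $n\ell(x)\ge\ell(nx)\ge c$.

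Comparing a cube with its translate now gives
$$\|(\alpha^x-1)M_r\|\le2\ell_1(x)/r\le C\ell(x)/r.$$
For $s>0$ and $x\ne0$, put $n=\lceil s/\ell(x)\rceil$. Apply the identity
$$\alpha^x-1=\frac1n(\alpha^{nx}-1)-\frac1n\sum_{j=0}^{n-1}(\alpha^x-1)(\alpha^{jx}-1)$$
to $M_rf$. Since $1/n\le\ell(x)/s$ and $\ell(jx)\le s$ for $j<n$, (6) gives
$$L(M_rf)\le1+2d\nu/s+C(s+\nu)/r.$$
Choose $r=\nu^{1/3}$ and $s=\nu^{2/3}$, so that we can take $\lambda=Cr$. As $r$ is bounded and $\ell\ge c\ell_1$, we have $\nu\le Cr\le C\omega(r)$. Now (7) and Lemma 1 give the bound $C\omega(\nu^{1/3})$. ∎

### 4.4 Assembling the upper bounds

For parts 2 and 3 of Theorem C, pass from $(k,\theta)$ to $(\infty,\theta)$ by Lemma 3. Then change the matrix one entry at a time by Lemma 2. For part 2, first replace $\eta$ by a minimizing $P\eta P^T$.

For part 1, it suffices to treat $P=I$. Let $J$ consist of those $j$ for which $k_j\ne k'_j$ or $\theta_{ij}\ne\eta_{ij}$ for some $i$. Replacing the entries in $J$ by $\infty$ turns $k$ and $k'$ into the same tuple. Lemmas 2 and 3 give
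$$\Lambda(\mathbb A_p,\mathbb A_q)\le2\sum_{j\in J}\Big(\frac1{k_j}+\frac1{k_j'}\Big)+12\sum_{i<j}|\theta_{ij}-\eta_{ij}|^{1/2}.$$
If $j\in J$ and $k_j=k'_j$, then some $\theta_{ij}-\eta_{ij}$ is a nonzero element of $C_{k_j}$. Hence $1/k_j\le|\theta_{ij}-\eta_{ij}|^{1/2}$. Each pair $\{i,j\}$ is used in this way at most twice, so the right side is at most $20\Delta(p,q)$.

## 5. Lower bounds in Theorem C

Let $\ell$ be flat, so that $\ell\asymp\ell_1$. Take an $\varepsilon$-link from $\mathbb A=\mathbb A_{k,\theta}$ to $\mathbb B=\mathbb A_{k',\eta}$, with groups $G$ and $H$. Assume that $\ell=\ell_1$ or $k'=\infty$. We will find $P\in\Gamma_\ell$, a signed permutation in the first case, such that
$$\Delta\big((k,\theta),P(k',\eta)\big)\le C\varepsilon.\tag{8}$$
This implies both lower bounds. Since $\Delta$ is bounded, we may assume that $\varepsilon$ is below a small constant. In particular, (Q) applies on all of $G$ and $H$.

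### Step 1: $\varkappa$ is close to a homomorphism

We use the standard averaging argument for approximate homomorphisms; compare [Ka].

By (Q), the defect $\varkappa(x)+\varkappa(y)-\varkappa(x+y)$ has a lift $E(x,y)\in\mathbb R^d$ with $\|E\|_\infty\le C\varepsilon<1/4$. The identity
$$E(x,y)+E(x+y,z)=E(y,z)+E(x,y+z)$$
holds modulo $\mathbb Z^d$, and therefore exactly.

Let $f(x)$ be the mean of $E(x,\cdot)$ for an invariant mean on the abelian group $H$, regarded as discrete. Averaging in $z$ gives $E(x,y)=f(x)+f(y)-f(x+y)$. Hence $\phi=\varkappa-f:H\to\mathbb T^d$ is a homomorphism, and
$$\ell(\phi x-\varkappa x)\le C\varepsilon,\qquad|\ell(\phi x)-\ell(x)|\le C\varepsilon.\tag{9}$$

Each coordinate $\phi_j$ maps some neighbourhood $U$ of $0$ into $(-1/4,1/4)$. If $x,2x,\dots,nx\in U$, then $|\phi_j(x)|<1/(4n)$. So $\phi$ is continuous.

### Step 2: $\phi$ is the restriction of some $P\in\Gamma_\ell$

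*Case $H=\mathbb T^d$.* Here $\phi$ is an integer matrix. If column $i$ has an entry $m\ne0$, apply (9) to $x=e_i/(2|m|)$. Since $\ell(\phi x)\ge c$, this gives $|m|\le C$.

Only finitely many matrices remain. Each one that does not preserve $\ell$ violates (9) once $\varepsilon$ is small enough. So $\phi$ preserves $\ell$, is injective, and lies in $\Gamma_\ell$. The same argument shows that $\Gamma_\ell$ is finite.

*Case $\ell=\ell_1$.* Assume that the error in (9) is below $1/8$. Fix $i$ with $k_i'\ge2$. Each coordinate of $\phi(te_i)$ has the form $mt$, for an integer $m$ with $|m|\le k'_i/2$.

If $|m|\ge2$, there is $t\in C_{k_i'}$ whose representative in $(0,1/2]$ satisfies $1/4\le|m|t\le1/2$. Then $\ell(\phi(te_i))\ge|m|t\ge t+1/8$, contradicting (9). So all these coefficients are $0$ or $\pm1$.

Choose $t_i\in C_{k'_i}\cap[1/3,1/2]$. Applying (9) to $t_ie_i$ shows that exactly one coefficient is nonzero. Distinct indices $i,i'$ use distinct output coordinates. Otherwise $t_ie_i+t_{i'}e_{i'}$ would have length at least $2/3$, while its image would have length at most $1/2$. Hence $\phi$ extends to a signed permutation.

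In either case, replace $(k',\eta)$ by $P(k',\eta)$. We may now assume
$$\ell(\varkappa x-x)\le C\varepsilon\qquad(x\in H).\tag{10}$$

### Step 3: the orders

By (10) and (Q), the Hausdorff distance between $G$ and $H$ is at most $C\varepsilon$. The same holds for their coordinate projections.

If $n<n'\le\infty$, then $nC_{n'}$ is a nontrivial closed subgroup of $\mathbb T$, so it contains a point of size at least $1/3$. Hence some point of $C_{n'}$ is at distance at least $1/(3n)$ from $C_n$. Therefore
$$k_j\ne k'_j\quad\Longrightarrow\quad\frac1{k_j}+\frac1{k'_j}\le C\varepsilon.$$

### Step 4: the commutation relations

On the tunnel algebra, put $\tilde L(z)=L_D(\operatorname{Re}z)+L_D(\operatorname{Im}z)$. Expanding into real and imaginary parts, (1) and the Leibniz inequalities give
$$\|z\|\le2\|\pi_Az\|+\varepsilon\tilde L(z),\qquad\tilde L(zz')\le4\big(\|z\|\tilde L(z')+\|z'\|\tilde L(z)\big).\tag{11}$$
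Also $\tilde L(\lambda z)\le2|\lambda|\tilde L(z)$ for $\lambda\in\mathbb C$.

Fix $i<j$ with $h=|\theta_{ij}-\eta_{ij}|>0$, and put $M=\lfloor(2h)^{-1/2}\rfloor\ge1$. Then
$$1/8\le M^2h\le1/2.\tag{12}$$
We claim that $\varepsilon M\ge c$. In proving this, we may assume that $\varepsilon M$ is below a small constant.

The real and imaginary parts of $u_i^M$ have seminorm at most $CM$. So $u_i^M$ has a lift $z\in D$ with $\tilde L(z)\le CM$. By (11), $\|z\|\le3$. Put $b=\pi_Bz$.

If $\psi\in S(B)$ has partner $\varphi$, then
$$|\psi(\beta^xb)-\chi(M\varkappa(x)_i)\,\varphi(u_i^M)|\le C\varepsilon M\qquad(x\in H).$$
Compare this with the case $x=0$ and use (10). Since the norm is at most twice the numerical radius,
$$\|\beta^xb-\chi(Mx_i)b\|\le C\varepsilon M.$$
Multiply by $\overline{\chi(Mx_i)}$ and integrate over $H$. The corresponding spectral subspace of $B$ is $\mathbb Cv_i^M$, so
$$\|b-\lambda v_i^M\|\le C\varepsilon M\quad\text{for some }\lambda\text{ with }|\lambda|\le3.$$
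Some state of $A$ has modulus $1$ on $u_i^M$, and some state of $B$ is within $\varepsilon$ of it. Hence $\|b\|\ge1-C\varepsilon M$, and so $|\lambda|\ge1/2$.

Construct $z'$ and $\lambda'$ from $u_j^M$ in the same way, and put
$$y=zz'-\chi(M^2\theta_{ij})z'z.$$
Then $\pi_Ay=0$ and $\tilde L(y)\le CM$. By (11), $\|y\|\le C\varepsilon M$. Applying $\pi_B$ gives
$$|\lambda\lambda'|\,\big|\chi(M^2\eta_{ij})-\chi(M^2\theta_{ij})\big|\le C\varepsilon M.$$
By (12), the left side is at least $\frac12\sin(\pi/8)$. This proves the claim, and hence $\sqrt h\le C\varepsilon$.

Steps 3 and 4 give (8), which completes the proof of Theorem C. ∎
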